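\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}

\begin{document}
\title{A short proof of the unclouding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete simply connected Riemannian manifold of dimension
at least $2$ and curvature $K\leq -1$, with a family of horoballs whose
interiors are pairwise disjoint. We give a short proof of the theorem of
Parkkonen and Paulin that, after a uniform shrinking, the horoballs are
avoided by some geodesic ray from any given point outside them, and by
some geodesic line from the center of any one of them (that one
excepted). All the manifold cases follow from one elementary statement on
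paths in metric spaces. The constants improve as well: any shrinking by
more than $\log 3$ suffices, and for lines in real hyperbolic space so
does any shrinking by more than $\log\frac32$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a proper CAT$(-1)$ space, with boundary at infinity
$\partial X$. A {\it Busemann function} centered at $\xi\in\partial X$ is
a map
$$\beta:x\mapsto c+\lim_{s\to+\infty}\big(s-d(x,\rho(s))\big)\;,$$
where $c\in\RR$ and $\rho$ is a geodesic ray ending at $\xi$. It is
$1$-Lipschitz, and grows at unit speed along every ray ending at $\xi$.
It defines a {\it horoball} $H=\{\beta\geq 0\}$ with center $\xi$, and
the {\it shrunk horoballs} $H(t)=\{\beta\geq t\}$ for $t\geq 0$. Our aim
is a simple proof of the following result, the main theorem of
\cite{PP1}.

\begin{theorem}[Parkkonen--Paulin]\label{thm:PP}
Let $X$ and $t_{\min}>0$ be as in one of these four cases:
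\begin{enumerate}
\item $X=\mathbb H^n_\RR$ with $n\geq 2$, and
  $e^{-t_{\min}}=4\sqrt2-5$;
\item $X$ is a complete simply connected Riemannian surface with
  $-a^2\leq K\leq -1$, where $1\leq a\leq 2$, and
  $e^{-t_{\min}}=2^{2/a}\big(\sqrt{1+2^{1-1/a}}-1-2^{-1-1/a}\big)$;
\item $X$ is a locally finite tree with edges of length $1$ and degrees
  at least $3$, and $t_{\min}=1$;
\item $X$ is a negatively curved symmetric space, with $K\leq -1$, and
  $t_{\min}$ is a suitable constant depending only on $X$.
\end{enumerate}
Let $(H_n)_{n\in\NN}$ be horoballs in $X$ with pairwise disjoint
interiors. If $t>t_{\min}+2$, then each point of $X-\bigcup_nH_n$ is the
origin of a geodesic ray avoiding every $H_n(t)$. If $t>t_{\min}$, then
some geodesic line from the center of $H_0$ avoids every $H_n(t)$ with
$n\neq0$.
\end{theorem}

The case of trees is easy. The other three cases are contained in the
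next statement, where $a=+\infty$ means that no lower curvature bound is
assumed, and then $1/a=0$.

\begin{theorem}\label{thm:main}
Let $M$ be a complete simply connected Riemannian manifold of dimension
at least $2$, with sectional curvature $-a^2\leq K\leq-1$, where
$1\leq a\leq+\infty$. Let $(H_n)_{n\in\NN}$ be horoballs in $M$ with
pairwise disjoint interiors.
\begin{itemize}
\item[(A)] If $t>\log 3$, then each point of $M-\bigcup_nH_n$ is the
  origin of a geodesic ray avoiding every $H_n(t)$.
\item[(B)] If $t>\log 3-\frac1a\log 2$, then some geodesic line from the
  center of $H_0$ avoids every $H_n(t)$ with $n\neq 0$.
\end{itemize}
\end{theorem}

For $a=1$, the constant in (B) is $\log\frac32\approx0.4055$, against
$-\log(4\sqrt2-5)\approx0.42$. The constants in cases (1) and (2), which
are described as sharp in \cite{PP1}, can therefore be lowered; see
Section \ref{sec:manifolds} and Remark \ref{rem:sharp}.

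\medskip
The proof in \cite{PP1} has a separate argument for each kind of
manifold. Symmetric spaces are treated by an uncovering theorem for
geodesic metric spaces with extendable spheres, applied to a length
distance on the boundary. Surfaces require a case analysis of the
positions of shadows on the circle at infinity, and $\mathbb H^n_\RR$ is
reduced to the plane by rotations. Rays are then obtained from lines. The
same authors later gave a shorter argument \cite[Theorem 4.1]{PP2}, which
corrects a geodesic at one obstacle after another and bounds the
accumulated effect of the corrections. It applies to balls as well as
horoballs, in every proper CAT$(-1)$ space with extendible geodesics and
arcwise connected boundary. Its constant is $1.534$, so it does not give
the assertion on lines in cases (1) and (2). For the related question of
complete geodesics through a given point, in dimension at least $3$, see
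Schroeder \cite{Sch} and Borb\'ely \cite{Bor}.

Two of the ideas used below come from \cite{PP1}: disjointness of
horoballs is expressed as a quadratic separation of their shadows, and
the shadows are examined by decreasing size, moving into an annulus
around each one that is in the way. Paths at infinity are already used in
\cite{PP2}. The simplification is to keep track only of a path crossing
the annulus, rather than a ball inscribed in it, and to let the annulus
extend beyond the shadow. The triangle inequality is then all that is
needed, and no infinite construction has to be controlled.

\medskip
The paper is organized as follows. Section \ref{sec:shadows} estimates
shadows, using two standard results: the existence of Bourdon's visual
distances and the hinge comparison theorem. Section \ref{sec:metric}
proves the statement on paths, and Section \ref{sec:manifolds} deduces
Theorem \ref{thm:main} and the manifold cases of Theorem \ref{thm:PP}.
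Section \ref{sec:trees} treats trees. No result of \cite{PP1} or
\cite{PP2} is assumed.

\section{The shadows of disjoint horoballs}\label{sec:shadows}

Let $M$, $a$ and $(H_n)_{n\in\NN}$ be as in Theorem \ref{thm:main}. Write
$H_n=\{\beta_n\geq0\}$, with $\beta_n$ a Busemann function centered at
$\xi_n$. The boundary $\partial M$ is a sphere of dimension at least $1$.
We write $]\xi,\xi'[$ for the geodesic line with endpoints $\xi$ and
$\xi'$.

By Bourdon \cite[\S 2.5]{Bou}, for every $x$ in $M$, the limit
$$d_x(\xi,\xi')=\lim_{y\to\xi,\;y'\to\xi'}
e^{\frac12(d(y,y')-d(x,y)-d(x,y'))}$$
exists and defines a distance on $\partial M$ inducing its topology.
Clearly $d_x(\xi,\xi')\leq1$, with equality if $x\in\;]\xi,\xi'[$. Let
$\beta,\beta'$ be Busemann functions centered at $\xi,\xi'$. Since
$d(z,y)-d(x,y)$ tends to $\beta(x)-\beta(z)$ as $y\to\xi$, the number
\begin{equation}\label{eq:L}
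L(\beta,\beta')=d_x(\xi,\xi')^2\,e^{-\beta(x)-\beta'(x)}
\end{equation}
does not depend on $x$. (In the hyperbolic plane, it is the square of
Penner's lambda length \cite{Pen}, up to normalization.) For $n\neq m$,
we have $\xi_n\neq\xi_m$, as concentric horoballs are nested, and
\begin{equation}\label{eq:disjoint}
L(\beta_n,\beta_m)\geq1\;.
\end{equation}
To see this, evaluate \eqref{eq:L} at the point $x$ of $]\xi_n,\xi_m[$
where $\beta_n(x)=\beta_m(x)$. This common value is at most $0$, since
the interiors of $H_n$ and $H_m$ are disjoint.

The {\it Hamenst\"adt distance} on $\partial M-\{\xi_0\}$ (see
\cite[Appendix]{HP}) may be defined by
\begin{equation}\label{eq:ham}
d_\infty(\eta,\eta')=
\frac{e^{\beta_0(x)}\,d_x(\eta,\eta')}
{d_x(\eta,\xi_0)\,d_x(\eta',\xi_0)}\;,
\end{equation}
which is independent of $x$ because \eqref{eq:L} is. This function is
continuous, and tends to $+\infty$ as $\eta'\to\xi_0$ with $\eta$ fixed.
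To check the triangle inequality, let $x$ tend to $\xi_0$ along a line
$]\xi_0,\zeta[$. For every $\eta\neq\xi_0$, we have
$d_x(\eta,\zeta)\leq e^{-\beta_0(x)}d_\infty(\eta,\zeta)\to0$ and
$d_x(\zeta,\xi_0)=1$, hence $d_x(\eta,\xi_0)\to1$. So $d_\infty$ is the
pointwise limit of the distances $e^{\beta_0(x)}d_x$.

\medskip
In order to treat both parts of Theorem \ref{thm:main} together, we fix
an origin $x_0$, an index set $I$, a metric space $(Y,\delta)$, radii
$(r_n)_{n\in I}$ and a constant $\kappa$ as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 & x_0 & I & (Y,\delta) & r_n & \kappa\\ \hline
{\rm (A)} & \text{in } M-\bigcup_nH_n & \NN & (\partial M,d_{x_0})
 & e^{\beta_n(x_0)} & 1\\
{\rm (B)} & \xi_0 & \NN-\{0\} & (\partial M-\{\xi_0\},d_\infty)
 & 1/L(\beta_0,\beta_n) & 2^{-1/a}
\end{array}
$$
In case (B), the estimates below are those of \cite[Section 2]{PP1}. Here
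we read them off from \eqref{eq:L} and \eqref{eq:ham}.

\begin{lemma}\label{lem:shadows}
In both cases, for all distinct $n,m$ in $I$ and all $t\geq 0$:
\begin{itemize}
\item[(i)] $0<r_n\leq1$ and $r_nr_m\leq\delta(\xi_n,\xi_m)^2$;
\item[(ii)] if the geodesic from $x_0$ to $\eta\in Y$ meets $H_n(t)$,
  then $\delta(\xi_n,\eta)\leq\kappa\,e^{-t}r_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $r_n\leq1$ because $x_0\notin H_n$ in case (A), and by
\eqref{eq:disjoint} in case (B). In both cases, the definitions give
$\delta(\xi_n,\xi_m)^2=L(\beta_n,\beta_m)\,r_nr_m$, and
\eqref{eq:disjoint} applies.

(ii) Let $z$ be a point of the geodesic with $\beta_n(z)\geq t$. In case
(A), let $\beta$ be a Busemann function centered at $\eta$. Then
$\beta(z)-\beta(x_0)=d(x_0,z)\geq\beta_n(z)-\beta_n(x_0)$. Evaluating
$L(\beta_n,\beta)$ at $x_0$ and at $z$, we get
$$d_{x_0}(\xi_n,\eta)^2
=d_z(\xi_n,\eta)^2\,e^{\beta_n(x_0)-\beta_n(z)}\,e^{\beta(x_0)-\beta(z)}
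\leq e^{2(\beta_n(x_0)-\beta_n(z))}\leq e^{-2t}r_n^2\;.$$

In case (B), evaluate \eqref{eq:L} and \eqref{eq:ham} at $z$. As
$d_z(\eta,\xi_0)=1$, this gives
$$d_\infty(\xi_n,\eta)
=r_n\,e^{-\beta_n(z)}\;d_z(\xi_n,\eta)\,d_z(\xi_n,\xi_0)\;.$$
It remains to see that $d_z(\xi_n,\eta)\,d_z(\xi_n,\xi_0)\leq2^{-1/a}$,
which is clear if $a=+\infty$. Otherwise, let $\theta$ be the angle
between the rays from $z$ to $\xi_n$ and to $\eta$, and let $\ell_s$ be
the distance between their points at time $s$. By the hinge comparison
theorem \cite[Theorem 2.2]{CE}, since $K\geq-a^2$, the number $\ell_s$ is
at most the corresponding distance in the plane of curvature $-a^2$. That
is, $\sinh\frac{a\ell_s}2\leq\sinh(as)\sin\frac\theta2$. Hence
$e^{a\ell_s/2}\leq1+e^{as}\sin\frac\theta2$, and
$$d_z(\xi_n,\eta)^a=\lim_{s\to+\infty}e^{a\ell_s/2-as}
\leq\sin\tfrac\theta2\;.$$
The rays from $z$ to $\xi_n$ and to $\xi_0$ make the angle $\pi-\theta$,
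so likewise $d_z(\xi_n,\xi_0)^a\leq\cos\frac\theta2$. Finally,
$\sin\frac\theta2\cos\frac\theta2\leq\frac12$.
\end{proof}

\section{A metric lemma on covered paths}\label{sec:metric}

In this section, $(Y,\delta)$ is an arbitrary metric space, and
$B(\xi,r)$ is the {\it open} ball of center $\xi$ and radius $r$.

\begin{lemma}\label{lem:paths}
Let $(\xi_i)_{i\in I}$ be points of $Y$ and $(r_i)_{i\in I}$ be positive
numbers such that $r_ir_j\leq\delta(\xi_i,\xi_j)^2$ whenever $i\neq j$.
If a nonempty compact path-connected subset $P$ of $Y$ is covered by the
balls $B(\xi_i,\frac13r_i)$, then it lies in a single ball
$B(\xi_i,\frac23r_i)$.
\end{lemma}

\begin{proof}
By compactness, we may assume that $I$ is finite. We argue by induction
on its cardinality, the case of one ball being obvious. Choose $i$ with
$r_i$ maximal. If $P$ misses $B(\xi_i,\frac13r_i)$, we discard $i$ and
apply the induction hypothesis. If $P$ lies in $B(\xi_i,\frac23r_i)$, we
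are done. Let us show that there is no other possibility.

Otherwise, $P$ contains a path from a point of $B(\xi_i,\frac13r_i)$ to a
point $v$ with $\delta(\xi_i,v)\geq\frac23r_i$. Let $u$ be the last point
of this path with $\delta(\xi_i,u)=\frac13r_i$. The subpath from $u$ to
$v$ misses $B(\xi_i,\frac13r_i)$, so it is covered by the other balls. By
induction, it lies in $B(\xi_j,\frac23r_j)$ for some $j\neq i$. Therefore
$$\tfrac13r_i\leq\delta(u,v)<\tfrac43r_j
\qquad\text{and}\qquad
\sqrt{r_ir_j}\leq\delta(\xi_i,u)+\delta(u,\xi_j)
<\tfrac13r_i+\tfrac23r_j\;.$$
The first inequality and the choice of $i$ give $r_j\leq r_i<4r_j$. The
second one, once squared, reads $(r_i-r_j)(r_i-4r_j)>0$. This is a
contradiction.
\end{proof}

\section{Unclouding the sky of manifolds}\label{sec:manifolds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the notation of Section \ref{sec:shadows}. Since $r_n\leq1$, there
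is a compact path-connected subset $P$ of $Y$ lying in none of the balls
$B(\xi_n,\frac23r_n)$ with $n\in I$. In case (A), take $P=\partial M$:
the line from $\xi_n$ through $x_0$ ends at a point at distance $1$ from
$\xi_n$. In case (B), the space $Y$ is path-connected and unbounded, and
we take a path joining two points at distance at least $\frac43$.

By Lemma \ref{lem:shadows} (i) and Lemma \ref{lem:paths}, some $\eta$ in
$P$ satisfies $\delta(\xi_n,\eta)\geq\frac13r_n$ for every $n$ in $I$. By
Lemma \ref{lem:shadows} (ii), the geodesic from $x_0$ to $\eta$ avoids
$H_n(t)$ for every $n$ in $I$ as soon as $t>\log(3\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PP} in cases (1), (2) and (4)]
The assertion on rays follows from (A), since $\log3<2$. For lines, (B)
gives case (4) with $t_{\min}=\log3$. The constant of case (1) is that of
case (2) for $a=1$. Putting $\lambda=2^{1-1/a}\geq1$, we have in both
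cases
$$e^{-t_{\min}}
=\frac4{\lambda^2}\Big(\sqrt{1+\lambda}-1-\frac\lambda4\Big)
=\frac1\lambda\Big(\frac4{1+\sqrt{1+\lambda}}-1\Big)
\leq\frac{4\sqrt2-5}\lambda<\frac2{3\lambda}=\frac{2^{1/a}}3\;,$$
where the strict inequality amounts to $288<289$. Thus
$t_{\min}>\log3-\frac1a\log2$, and (B) applies.
\end{proof}

\begin{remark}\label{rem:sharp}
The packing of the upper halfplane proposed as extremal in
\cite[Remark 5.5 (b)]{PP1} does not conflict with Theorem \ref{thm:main}.
With $q=3-2\sqrt2$, its shadows seen from $\infty$ are obtained from
$[-1,1]$ by repeatedly passing from an interval of center $c$ and radius
$r$ to the two intervals of centers $c\pm(1-q)r$ and radius $qr$. The
point $\eta=1/\sqrt2$ satisfies $\eta=(1-q)-q\eta$. Hence, in each of
these intervals that contains it, its distance to the center is
$1/\sqrt2$ times the radius. The line $]\infty,\eta[$ thus avoids all the
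shrunk horoballs once $t>\frac12\log2\approx0.35$.
\end{remark}

\section{Unclouding the sky of trees}\label{sec:trees}

For completeness, we include the argument for trees, which is essentially
the one in \cite[Section 4]{PP1}.

\begin{proof}[Proof of Theorem \ref{thm:PP} in case (3)]
Write $H_n=\{\beta_n\geq0\}$, with center $\xi_n$, and
$U_n=\{\beta_n>0\}$. At a vertex lying in $U_n$, call {\it forbidden} the
outgoing edge that points to $\xi_n$. As the sets $U_n$ are disjoint,
each vertex has at most one forbidden outgoing edge.

To build a ray from $x_0\in X-\bigcup_nH_n$, first go from $x_0$ to a
nearest vertex. To build a line from $\xi_0$, first go from $\xi_0$ to a
vertex of $U_0$; this initial part stays in $U_0$. From then on, leave
each vertex by an edge that is neither forbidden nor the edge of arrival,
which is possible since the degrees are at least $3$. This defines a
geodesic $\gamma$.

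Fix $n$, with $n\neq0$ in the case of a line. The function
$\beta_n\circ\gamma$ is initially nonpositive. As $X$ is a tree, it has
slope $1$ and then slope $-1$, one of these phases being possibly absent.
If it exceeded $1$, then $\gamma$ would cross
$\{0<\beta_n\leq1\}$ heading for $\xi_n$, and would continue towards
$\xi_n$. This crossing is a half-open segment of length $1$, so it
contains a vertex, which $\gamma$ would leave by its forbidden edge.
Hence $\gamma$ avoids $H_n(t)$ for every $t>1$.
\end{proof}

\end{document}
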